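\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\web}[1]{[\![#1]\!]}

\begin{document}

\title{Virtual Crossing Number and Pairs of States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the virtual crossing number by comparing two states of the bracket with each other. One resulting bound is never smaller than the k-degree of the arrow polynomial and can exceed it by any amount. A second bound is exact for alternating links whose basic polyhedron has no monogons or triangles, and is correct to within a factor $4g^2$ for every connected alternating diagram of genus $g\geq1$.
\end{abstract}

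\section{The pair degree and the web polynomial}

Let $v(L)$ be the least number of virtual crossings in a diagram of the virtual link $L$. Dye and Kauffman \cite{dk} proved that $v(L)$ is at least the maximum k-degree of the arrow polynomial, an invariant found independently by Miyazawa \cite{miyazawa}. The k-degree measures how a state of the bracket meets the link itself, so it vanishes when the link is null-homologous on a surface. Here we let a state meet a second state. This leads to two invariants, the \textit{pair degree} $\pd(L)$ and the \textit{web polynomial} $\web{L}$, and to three results.
\begin{enumerate}
\item Every virtual link satisfies $v(L)\geq\pd(L)\geq$ the maximum k-degree (Theorem \ref{main}). There are knots of genus one with k-degree zero for which $v=\pd$ is arbitrarily large.
\item Let $G$ be a four-valent ribbon graph with no face of length less than four. Replace each vertex by an algebraic tangle with fraction other than $0$ and $\infty$. The virtual crossing number of the resulting link equals the crossing number of the ribbon graph $G$ (Theorem \ref{exact}).
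\item Every connected alternating diagram of genus $g\geq1$ can be changed by detour moves alone into a diagram with at most $4g^2v(L)$ virtual crossings (Theorem \ref{alternating}).
\end{enumerate}

Other lower bounds on $v(L)$ come from Alexander type polynomials \cite{am,bdgghn}, from the writhe and intersection polynomials \cite{st,hnns}, and from the graphs in Kauffman's extended bracket \cite{extended}. Manturov \cite{manturov} used the parity bracket and smoothings of graphs to show that $v$ can be quadratic in the number of classical crossings; all crossings in his examples are odd. Our results apply equally to knots whose crossings are all even and whose flat knot is trivial. We know of no earlier estimate of $v$ from both sides that covers all alternating links of a given genus.

A \textit{ribbon graph} is a graph with a cyclic order of the half-edges at each vertex. It thickens to an oriented surface whose boundary components are its \textit{faces}. Capping the faces with disks gives its closed surface and its genus. A \textit{web} is a four-valent ribbon graph, in which circles without vertices are allowed. A virtual diagram $D$ has a web $G(D)$ whose vertices are the classical crossings. We write $\crn(G)$ for the least number of edge crossings in a planar drawing of $G$ that respects the cyclic orders. Thus $v(L)$ is the minimum of $\crn(G(D))$ over all diagrams $D$ of $L$.

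A \textit{smoothing} of a web $G$ is a web $H$ obtained by smoothing some of its vertices. Since this can be done inside any drawing,
\begin{equation}\label{mono}
\crn(H)\leq\crn(G).
\end{equation}
A \textit{flow} on a ribbon graph is a 1-cycle with coefficients in $\{0,1,-1\}$. The intersection number $x\cdot y$ of two flows is taken on the thickened graph, or equivalently on any oriented surface containing it. We put
\[
\Omega(G)=\max\{x\cdot y : x,y \text{ flows on } G\}.
\]
On a web, the nowhere zero flows are exactly those given by states with oriented loops. Every flow on a web is the average of two nowhere zero flows, because its unused edges form an Eulerian subgraph that can be oriented in two opposite ways.

We first define the pair degree. Let $d=-A^2-A^{-2}$. For a rational vector space $V$ with a skew form, consider polynomials over $\mathbb Z[A^{\pm1}]$ in variables $X_\gamma=X_{-\gamma}$, for $0\neq\gamma\in V$, and set $X_0=d$. A linear map $\phi$ acts by $\phi_*X_\gamma=X_{\phi(\gamma)}$. For a diagram $D$, take $V=H_1(G(D);\mathbb Q)$ and
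\begin{equation}
P(D)=\sum_S A^{a(S)-b(S)}\prod_{C\in S}X_{[C]},
\end{equation}
where the state $S$ has $a(S)$ smoothings of type $A$ and $b(S)$ of type $B$, and $C$ runs over its loops. This is a version of the surface bracket of \cite{dksurf,miller}.

For any polynomial $P$, let $V_P$ be the span of the classes that occur in it. If the form on $V_P$ has a radical, replace $P$ by its image in the quotient of $V_P$ by the radical. Terms may now cancel. Repeat until the form on the span is nondegenerate, and call the result the \textit{core} of $P$.

\begin{lem}\label{core}
If $\phi$ preserves the forms, then $P$ and $\phi_*P$ have the same core, up to isometry.
\end{lem}
\noindent\textbf{Proof:} Restrict $\phi$ to $V_P$ and use induction on $\dim V_P$. If $\phi$ is injective, there is nothing to prove. Otherwise its kernel is a nonzero subspace of the radical. The quotient map $\pi$ by the radical then factors as $\psi\phi$, where $\psi$ preserves the forms. Since $\dim V_{\phi_*P}<\dim V_P$, the polynomials $\phi_*P$ and $\psi_*\phi_*P=\pi_*P$ have the same core. By definition this is the core of $P$. \qed

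\begin{prop}
Up to isometry and powers of $-A^3$, the core of $P(D)$ is an invariant of the virtual link.
\end{prop}
\noindent\textbf{Proof:} Detour moves do not change $P(D)$. Two diagrams that differ by a classical Reidemeister move lie on a common surface $\Sigma$, with the move taking place in a disk. By the usual computation for the bracket, the images of their polynomials in $H_1(\Sigma;\mathbb Q)$ agree up to a power of $-A^3$. Now apply Lemma \ref{core}. \qed

\medskip
The \textit{surviving classes} of a polynomial are the sums $\pm\gamma_1\pm\dots\pm\gamma_m$ for which $X_{\gamma_1}\cdots X_{\gamma_m}$ has a nonzero coefficient. Let $SC(L)$ be the set of surviving classes of the core. The \textit{pair degree} is
\begin{equation}
\pd(L)=\tfrac12\max\{x\cdot y: x,y\in SC(L)\}.
\end{equation}
It can be computed from any diagram of $L$, without finding a minimal surface.

The second invariant keeps a picture of two states. Multiply two copies of the bracket relation at $A^2=i$, where $d=0$, and record by a vertex $W$ the terms in which the two states differ. This suggests the expansion
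\begin{equation}\label{expand}
\text{crossing}=W+i\,(A\text{-smoothing})-i\,(B\text{-smoothing}),
\end{equation}
which turns a diagram into a linear combination of webs.

Call a face \textit{small} if it has at most three corners and they lie at distinct vertices. The words monogon, bigon and triangle refer to small faces. Each vertex of a small face has two \textit{outer} half-edges, which are not on that corner. To \textit{close} the vertex is to remove it and join its outer half-edges by an arc. We reduce webs by three rules.
\begin{enumerate}
\item[(a)] A web with a circle or a monogon is replaced by $0$.
\item[(b)] At a bigon, delete its edges, close both vertices, and multiply by $2$.
\item[(c)] At a triangle $xyz$, replace the web by $[xy]+[yz]+[zx]$. To form $[xy]$, delete the edges of the triangle, close $z$, and merge $x$ and $y$ into one vertex that carries their four outer half-edges in their cyclic order.
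\end{enumerate}
A web with no circle and no small face is \textit{irreducible}. We will use the following observation twice.
\begin{quote}
$(*)$ Each web produced by (b) or (c) is obtained by smoothing two vertices of the face. One of the two smoothings rounds off the corner of the face, and the other does not.
\end{quote}
For $[xy]$, the first of these vertices is $z$ and the second is $y$.

\begin{rem}
These rules are Kuperberg's tetravalent $B_2$ relations \cite{spiders}, rescaled and specialized to $q=-1$. In a disk they also occur in the theory of electrical networks \cite{glx}. Sikora and Westbury \cite{sw} studied the confluence of Kuperberg's relations on surfaces. The use of such relations to obtain graph-valued invariants of virtual knots, and minimality theorems from diagrams that evaluate to themselves, is due to Kauffman and Manturov \cite{km}. At our special value the verification is short, and we include it.
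\end{rem}

\begin{lem}
Every web reduces to a unique linear combination of irreducible webs.
\end{lem}
\noindent\textbf{Proof:} Rules (b) and (c) lower the number of vertices. By the diamond lemma, it suffices to show that two different first steps can be continued to a common result. A circle persists under (b) and (c), and steps at faces with no common vertex commute. So let $f$ and $f'$ be distinct small faces with a common vertex.

Suppose $f$ is a monogon at $x$. The face across its edge has two corners at $x$, so $f'$ occupies the corner opposite to $f$. In the rule for $f'$, closing $x$ creates a circle and merging $x$ keeps the monogon. Both orders give $0$.

Suppose next that $f$ and $f'$ share an edge $xy$. Let $x_0$ and $y_0$ be the half-edges at $x$ and $y$ that lie on neither face.
\begin{itemize}
\item For two bigons, either step gives twice the arc $x_0y_0$.
\item For a bigon and a triangle $xyz$, rule (b) gives twice the web in which $x_0$ and $y_0$ run directly to $z$. In rule (c), the term $[xy]$ has a monogon and the other two terms equal that web.
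\item For triangles $xyz$ and $xyz'$ with $z\neq z'$, reduce the first. The term $[xy]$ has a bigon, and becomes twice the web with the arc $x_0y_0$ and with $z,z'$ closed. The other terms are the two planar webs in which $z$ and $z'$ are joined by an edge and each receives one of $x_0,y_0$. The sum is symmetric in $f$ and $f'$.
\item If $z=z'$, the triangles occupy opposite corners at $z$, since a second shared edge would make $x$ or $y$ two-valent. The term $[xy]$ has a monogon. Each other term is a single vertex at which $x_0,y_0$ are opposite and the remaining half-edges are joined. This is again symmetric.
\end{itemize}

Finally, suppose that no edge is shared. Then $f$ and $f'$ occupy opposite corners at each common vertex. In the rule for $f$, closing a common vertex removes one corner from $f'$. Merging two common vertices turns an edge of $f'$ into the boundary of a monogon. Consider the vertices that lie on only one of the two faces. Write $[\ ]$ for the web in which they are all closed, and $[uw]$ for the web in which $u,w$ are merged and the others are closed. Either order gives the following results.
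\begin{center}
\begin{tabular}{l|ccc}
common vertices & 1 & 2 & 3\\ \hline
two bigons & $0$ & $0$ & \\
bigon and triangle & $4[\ ]$ & $0$ & \\
two triangles & $T$ & $4[\ ]$ & $0$
\end{tabular}
\end{center}
Each entry $4[\ ]$ arises as $2\cdot2$ if we start at a bigon, and as $0+2+2$ if we start at a triangle. For triangles $xzw$ and $xz'w'$, reduce the first and then what remains of the second. Closing $x$ gives $2[zw]$. Closing $z$ gives $[z'w']+[wz']+[ww']$, and closing $w$ gives $[z'w']+[zz']+[zw']$. The total $T$ is symmetric in the two triangles. \qed

\medskip
The \textit{web polynomial} $\web{D}$ is the result of expanding every crossing of $D$ by (\ref{expand}) and then reducing.

\begin{prop}
Up to a power of $i$, $\web{D}$ is an invariant $\web{L}$ of the virtual link.
\end{prop}
\noindent\textbf{Proof:} Detour moves change nothing. By (a), a curl multiplies $\web{D}$ by $\pm i$. In braid notation, with $e$ the cup and cap, we have
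\begin{equation}\label{two}
\sigma^{\pm1}=W\pm i(1-e),\qquad W^2=2e,\qquad We=eW=e^2=0.
\end{equation}
Hence $\sigma\sigma^{-1}=2e+(1-2e)=1$. On three strands the rules give
\[
W_1W_2W_1=W_1+e_1W_2+W_2e_1,\qquad W_1W_2e_1=e_1W_2W_1=2e_1,
\]
and $e_1W_2e_1=0$. Planar isotopy gives $W_1e_2e_1=W_2e_1$, $e_1e_2W_1=e_1W_2$ and $e_1e_2e_1=e_1$. Expanding,
\begin{align*}
\sigma_1\sigma_2\sigma_1={}&-i-W_1-W_2+i(e_1+e_2-e_1e_2-e_2e_1)\\
&+W_1e_2+e_2W_1+W_2e_1+e_1W_2\\
&+i(W_1W_2+W_2W_1-W_1e_2W_1).
\end{align*}
The webs $W_1e_2W_1$ and $W_2e_1W_2$ are isotopic, so this expression is symmetric in the two indices. It therefore equals $\sigma_2\sigma_1\sigma_2$. \qed

\section{Lower Bounds on the Virtual Crossing Number}

We begin with a count in the plane. The linking number argument of \cite{dk}, which follows N.~Kamada, is the case in which one flow is the link. The same count is used for other cycles in \cite{hnns}.

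\begin{lem}\label{count}
Let a ribbon graph $G$ be drawn in the plane with $v$ edge crossings. The two strands at the $j$th crossing can be oriented so that, if $a_j(x)$ and $b_j(x)$ are the coefficients of a flow $x$ on them, then
\begin{equation}\label{symp}
x\cdot y=\sum_{j=1}^v\bigl(a_j(x)b_j(y)-b_j(x)a_j(y)\bigr).
\end{equation}
In particular, $\Omega(G)\leq2\crn(G)$.
\end{lem}
\noindent\textbf{Proof:} The drawing immerses the thickened graph in the plane, preserving orientation. Put $x$ and $y$ in general position on the thickened graph. Their images have intersection number zero. This number is $x\cdot y$ plus one contribution from each edge crossing. If the strands there form a negative basis, that contribution is $-(a_j(x)b_j(y)-b_j(x)a_j(y))$, which has absolute value at most $2$. \qed

\begin{thm}\label{main}
If $L$ has a diagram with $v$ virtual crossings, then there is a map $SC(L)\to\{1,-1\}^{2v}$ that carries the intersection form to the standard symplectic form. Consequently
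\begin{equation}\label{three}
v(L)\geq\tfrac14\,(x\cdot y+y\cdot z+z\cdot x)\quad\text{for all }x,y,z\in SC(L).
\end{equation}
Moreover, for every orientation of $L$,
\begin{equation}\label{chain}
v(L)\ \geq\ \pd(L)\ \geq\ \text{the maximum k-degree of }\langle L\rangle_A .
\end{equation}
\end{thm}
\noindent\textbf{Proof:} Let $D$ be the diagram. If $\phi$ preserves the forms, every surviving class of $\phi_*P$ is the image of a surviving class of $P$. So we can lift each element of $SC(L)$ to a surviving class of $P(D)$, and the lifts have the same intersection numbers. Each lift is given by an oriented state, hence is a nowhere zero flow. Send it to $(a_1,b_1,\dots,a_v,b_v)$ and apply (\ref{symp}).

This proves the first statement and the inequality $v(L)\geq\pd(L)$. The contribution of one virtual crossing to $x\cdot y+y\cdot z+z\cdot x$ is twice the signed area of a triangle with vertices in $\{1,-1\}^2$. This is at most $4$, which proves (\ref{three}).

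It remains to compare with the k-degree. Let $\lambda_1,\dots,\lambda_m$ be the classes of the oriented components, and let $\lambda$ be their sum. In the group ring of $V$, put $t(\gamma)=u^\gamma+u^{-\gamma}$. Then
\[
t(\gamma)t(\delta)=t(\gamma+\delta)+t(\gamma-\delta).
\]
This identity says that the product of $-t$ over the components of a system of curves satisfies the bracket relation at $A=-1$. So the substitution $A=-1$, $X_\gamma=-t(\gamma)$ takes $P(D)$ to $(-1)^m\prod_jt(\lambda_j)$.

All coefficients of this product have one sign, and $u^\lambda$ occurs in it. Hence $\lambda$ is a surviving class of $P(D)$. The substitution commutes with each step in the construction of the core, and terms of one sign cannot cancel. By induction, the image of $\lambda$ is defined and survives at each step. Call its final image $\bar\lambda\in SC(L)$.

The arrow number of a loop $C$ is $|C\cdot\lambda|/2$. More precisely, the substitution $X_\gamma=dK_{|\gamma\cdot\lambda|/2}$, with $K_0=1$, takes $P(D)$ to $d\langle D\rangle_A$; see \cite[Section 2]{miller}. Each step preserves intersection numbers with $\lambda$, so the same substitution can be made in the core, using $\bar\lambda$. A summand of k-degree $k$ therefore comes from a monomial $X_{\gamma_1}\cdots X_{\gamma_n}$ of the core with $\sum_j|\gamma_j\cdot\bar\lambda|=2k$. A suitable choice of signs gives $x\in SC(L)$ with $x\cdot\bar\lambda=2k$. Thus $\pd(L)\geq k$. \qed

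\begin{rem}
The first statement of Theorem \ref{main} is optimal. The virtual Hopf link has two states, with classes $\pm(1,1)$ and $\pm(1,-1)$. So the split union of $v$ virtual Hopf links has $SC=\{1,-1\}^{2v}$.
\end{rem}

The web polynomial gives a bound in terms of graphs.

\begin{thm}\label{webbound}
If the web $H$ has a nonzero coefficient in $\web{L}$, then $H$ is a smoothing of $G(D)$ for every diagram $D$ of $L$. In particular, $v(L)\geq\crn(H)$.
\end{thm}
\noindent\textbf{Proof:} Every web in the expansion of $D$ is a smoothing of $G(D)$. By $(*)$, this remains true throughout the reduction. Now use (\ref{mono}). \qed

\medskip
An \textit{algebraic tangle} \cite{conway} is built from single crossings by sums and quarter turns. Its fraction is a pair $(p,q)$, read as $p/q$ and defined up to a common sign. The crossing $\sigma$ has fraction $(1,1)$. A sum has fraction $(pq'+p'q,qq')$, and a quarter turn changes $(p,q)$ to $(-q,p)$.

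\begin{lem}\label{tangle}
Up to a power of $i$, an algebraic tangle with fraction $(p,q)$ reduces to
\[
\Phi(p,q)=pq\,W+i(q^2-p^2e).
\]
\end{lem}
\noindent\textbf{Proof:} We have $\sigma=\Phi(1,1)$. The sum of tangles is the product in (\ref{two}), and
\[
\Phi(p,q)\,\Phi(p',q')=i\,\Phi(pq'+p'q,\,qq').
\]
A quarter turn fixes $W$ and exchanges $1$ and $e$, so it takes $\Phi(p,q)$ to $-\Phi(-q,p)$. \qed

\begin{thm}\label{exact}
Let $G$ be a web with no circle, monogon, bigon or triangle. Let $L$ be obtained by replacing each vertex of $G$ by an algebraic tangle whose fraction satisfies $pq\neq0$. Then
\[
v(L)=\crn(G).
\]
\end{thm}
\noindent\textbf{Proof:} Inserting the tangles in an optimal drawing of $G$ shows that $v(L)\leq\crn(G)$. By Lemma \ref{tangle}, the expansion of this diagram reduces to a nonzero multiple of $G$ plus webs with fewer vertices. Further reduction cannot add vertices, and $G$ is irreducible. So $G$ has a nonzero coefficient in $\web{L}$, and Theorem \ref{webbound} applies. \qed

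\begin{rem}
Collapsing bigons one at a time presents any diagram as a web without bigons, its basic polyhedron, with algebraic tangles at the vertices. The two summands of an alternating sum have fractions of the same sign, so $pq\neq0$ for every alternating algebraic tangle. Theorem \ref{exact} thus covers every alternating diagram whose basic polyhedron is irreducible.
\end{rem}

\section{Examples}

Our examples come from one construction. Let $G$ be a connected web whose closed surface has a checkerboard coloring. Joining the black faces along a spanning tree gives a state $S$ whose single loop bounds a disk. Replace each vertex of $G$ by a twist with two crossings that connects the four ends as $S$ does. Choose the handedness of the twists to make the diagram alternating, and call the resulting knot $K(G)$.

The knot $K(G)$ is homotopic to $S$, hence null-homotopic on the surface. So its flat knot is trivial, all its crossings are even, and its k-degree is zero. Its writhe polynomial and generalized Alexander polynomial also vanish, because it is almost classical \cite{bghnw}.

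\subsection{Two families of lines on a torus}

On the torus the surviving classes are easy to find.

\begin{lem}\label{torus}
Let $D$ be a connected alternating diagram of genus one. Every nonzero class in $H_1(T^2)$ that is represented by a nowhere zero flow on $G(D)$ lies in $SC(L)$.
\end{lem}
\noindent\textbf{Proof:} Color the faces so that the $A$-smoothings round off the black corners. Map $P(D)$ to $H_1(T^2;\mathbb Q)$ and set $A=e^{i\pi/4}$. Then $d=0$, so only states without trivial loops contribute. The black region of such a state is a union of annuli. Its Euler characteristic, which is zero, equals the number of black faces minus $b(S)$. All these states therefore carry the same power of $A$, and none of them cancel.

Now take any state with an essential loop. Since $D$ is connected, a trivial loop meets another loop at some crossing. Switching that smoothing absorbs the trivial loop and keeps the essential ones. So every class in the statement survives. These classes span $H_1(T^2;\mathbb Q)$, so the polynomial is its own core. \qed

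\medskip
Let $G$ be a generic arrangement of closed straight lines on the torus, with $N$ vertices. Then $G$ meets $-G$ in $2N$ points. The quotient map $T^2\to T^2/\pm1=S^2$ therefore draws $G$ with $N$ edge crossings. Hence $v(K(G))\leq N$ whenever $K(G)$ is defined.

Take $m$ horizontal and $n$ vertical lines, with $m$ and $n$ even and positive. The flows of classes $(m,-n)$ and $(m,n)$ extend over the twists, and have intersection number $2mn$. Thus
\[
v(K(G))=\pd(K(G))=mn,
\]
while the k-degree is $0$ and the diagram has genus $1$.

\subsection{Three families of lines on a torus}

Take $n$ lines in each of the directions $u_1=(1,0)$, $u_2=(0,1)$ and $u_3=(-1,-1)$. This arrangement has $3n^2$ vertices. It contains triangles, so Theorem \ref{exact} does not apply. Since $u_1+u_2+u_3=0$, it is checkerboard colorable, and orienting its lines gives flows of classes $2nu_1$, $2nu_2$ and $2nu_3$. By Lemma \ref{torus} and (\ref{three}), we have $4v\geq12n^2$. Hence
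\[
v(K(G))=3n^2.
\]

\subsection{Quadratic growth with trivial flat knot}\label{quad}

As in \cite{manturov}, we use expanders. Take a family of simple bipartite four-regular expanders. There is an $\varepsilon>0$ such that a member with $n$ vertices has ordinary crossing number at least $\varepsilon n^2$, once $n$ is large \cite{pss}. Choose an Eulerian orientation, and choose cyclic orders in which incoming and outgoing edges alternate. The resulting web $G$ is checkerboard colorable, with the black faces to the left of the edges. It has no small faces, because it is simple and bipartite. The alternating knot $K(G)$ has a diagram with $2n$ classical crossings, and Theorem \ref{exact} gives
\[
v(K(G))=\crn(G)\geq\varepsilon n^2 .
\]

\section{Alternating links on surfaces of any genus}

We now allow arbitrary faces. Let $D$ be a connected alternating diagram with web $G$. Color its faces so that the $A$-smoothings round off the black corners. Every smoothing of $G$ inherits this coloring. We first show that many smoothings occur in the web polynomial.

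\begin{prop}\label{positive}
Let $H$ be an irreducible smoothing of $G$ in which every component has an even number of vertices. Then $H$ has a nonzero coefficient in $\web{D}$.
\end{prop}
\noindent\textbf{Proof:} A term of the expansion with $a$ smoothings of type $A$ and $b$ of type $B$ has coefficient $i^{a-b}$. By $(*)$, each use of (b) or (c) adds one smoothing of each type and has a positive coefficient. So every contribution to $H$ is a positive multiple of $i^{a+b}(-1)^b$, where $a$ and $b$ belong to some smoothing of $G$ isomorphic to $H$. There is at least one contribution, since $H$ itself occurs in the expansion.

The sum $a+b$ is determined by the number of vertices of $H$. An $A$-smoothing leaves the black faces unchanged, and a $B$-smoothing changes their number by one. So the parity of $b$ is determined by the parity of the number of black faces of $H$. By Euler's formula, each component of $H$ has an even number of faces. Its two checkerboard colorings therefore have the same number of black faces modulo $2$. Hence all contributions are positive multiples of the same number. \qed

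\begin{lem}\label{goodsmoothing}
If $G$ has positive genus, it has a smoothing $H$ as in Proposition \ref{positive} with $\Omega(H)=\Omega(G)$.
\end{lem}
\noindent\textbf{Proof:} Simple cycles generate homology, so $\Omega(G)>0$. Among the smoothings with $\Omega(H)=\Omega(G)$, choose one with the fewest vertices. It has at least one vertex. Since $G$ is connected, any circle of $H$ meets another component at a smoothed vertex. Switching that smoothing removes the circle and leaves the rest of the web unchanged. So we may assume that $H$ has no circles.

Choose nowhere zero flows $x,y$ on $H$ with $x\cdot y=\Omega(H)$. By minimality, no vertex has a smoothing compatible with both. A flow that alternates in and out at a vertex is compatible with both smoothings. Any other nowhere zero flow passes straight through along both strands, and is compatible with exactly one smoothing. Hence, at every vertex, $x$ and $y$ pass straight through, agree on one strand, and disagree on the other.

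Color an edge red if $x$ and $y$ agree on it, and blue otherwise. The colors alternate around each face, so there is no monogon or triangle. If there were a bigon, we could smooth both its vertices without rounding its corners, and reroute the red and blue strands along each other's sides. This changes the flows only by multiples of the boundary of the bigon, and so contradicts minimality. Thus $H$ is irreducible.

Along a closed red strand, the black face changes sides at each vertex. The strand therefore has an even number of vertices. Every vertex lies on exactly one red strand, so every component of $H$ has an even number of vertices. \qed

\medskip
We turn to an upper bound, which holds for any connected ribbon graph $G$ of positive genus. The method of cutting along shortest curves and reinserting the cut edges is that of Chimani, Hlin\v en\'y and Salazar \cite{chs}, whose estimate of the ordinary crossing number loses a factor exponential in the genus. Comparing with flows makes the loss quadratic. Let $k(G)$ be the least number of edge crossings of a homologically nontrivial closed curve that avoids the vertices, on the closed surface $\Sigma$ of $G$.

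\begin{lem}\label{distance}
Let $G'$ be a connected spanning subgraph of $G$, and suppose that $m$ of its faces are not faces of $G$. Let $e$ be an edge of $G$ that is not in $G'$. Let $\ell$ be the distance, in the dual graph of $G'$, between the faces that contain the two ends of $e$. Then
\[
k(G)\,\ell\leq(m-1)\,\Omega(G).
\]
\end{lem}
\noindent\textbf{Proof:} We first show that for each nonzero $z\in H_1(\Sigma;\mathbb Z)$ there is a flow $x$ on $G$ with $x\cdot z\geq k(G)$. Represent $z$ by a cycle $\zeta$ in the dual graph, viewed as an integer cochain on $G$. The duality theorem for minimum cost circulations, in its integral form \cite{schrijver}, gives
\[
\max_{x\text{ a flow}}x\cdot z=\min_{\varphi}\sum_{e'}|(\zeta+\delta\varphi)(e')|,
\]
where $\varphi$ runs over integer functions on the vertices and $e'$ runs over the edges. The dual cycle $\zeta+\delta\varphi$ also represents $z$. It splits into closed walks whose total length is the sum on the right. One of these walks is homologically nontrivial, so the sum is at least $k(G)$.

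We may assume $\ell>0$. Let $f$ and $f'$ be the faces of $G'$ at the ends of $e$. For $0\leq t<\ell$, let $R_t$ be the union of the faces of $G'$ within distance $t$ of $f$, and put $y_t=\partial R_t$. The $y_t$ are flows with no common edges. Complete $e$ to a cycle by a path in $G'$. This cycle has intersection number $\pm1$ with $y_t$, since $R_t$ contains $f$ but not $f'$. So $y_t$ is nonzero in $H_1(\Sigma)$.

The class of $y_t$ depends only on which of the $m$ exceptional faces lie in $R_t$. This set grows with $t$, contains $f$, and omits $f'$, so it takes at most $m-1$ values. Hence some $n\geq\ell/(m-1)$ of the $y_t$ have the same class $z\neq0$. Their sum is a flow of class $nz$. Pairing it with the flow $x$ found above gives $\Omega(G)\geq n\,k(G)$. \qed

\begin{prop}\label{upper}
A connected ribbon graph $G$ of genus $g\geq1$ satisfies $\crn(G)\leq2g^2\,\Omega(G)$.
\end{prop}
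\noindent\textbf{Proof:} Put $G_0=G$ and $\Omega=\Omega(G)$. Given $G_{j-1}$, choose a nontrivial curve $c_j$ that crosses $k_j=k(G_{j-1})$ edges. It visits no face twice, since otherwise it would split into two shorter closed curves, one of them nontrivial. So it is a simple nonseparating curve. Delete the $k_j$ edges that it crosses, and call the result $G_j$.

Cutting the surface along $c_j$ and capping with disks shows that $G_j$ is connected and has genus $g-j$. It has two new faces, one on each side of $c_j$, and its other faces are faces of $G_{j-1}$. Flows on $G_j$ are flows on $G$, so $\Omega(G_j)\leq\Omega$.

Let $\ell_j$ be the distance between the two new faces. Lemma \ref{distance}, with $m=2$, gives $k_j\ell_j\leq\Omega$. Close up a shortest path between these faces by following $c_j$ the shorter way around. The resulting curve has intersection number $\pm1$ with $c_j$, and crosses at most $\ell_j+k_j/2$ edges of $G_{j-1}$. Hence $k_j\leq2\ell_j$, and $k_j^2\leq2\Omega$. The total number $N$ of deleted edges therefore satisfies $N^2\leq2g^2\Omega$.

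The graph $G_g$ is planar, and at most $2(g-j+1)$ of its faces are not faces of $G_{j-1}$. By Lemma \ref{distance}, each edge deleted at step $j$ can be added to the plane drawing of $G_g$, starting and ending in its prescribed positions, with at most $(2(g-j)+1)\Omega/k_j$ crossings. Altogether this gives at most
\[
\sum_{j=1}^g\bigl(2(g-j)+1\bigr)\Omega=g^2\Omega
\]
crossings with $G_g$.

Subject to this bound, minimize the number of crossings among the added edges. None crosses itself, since a loop could be cut out. No two cross twice, since they could exchange the segments between the two crossings. So there are at most $N^2/2\leq g^2\Omega$ further crossings. \qed

\begin{thm}\label{alternating}
Let $L$ have an alternating diagram whose web $G$ is connected and has genus $g\geq1$. Then
\[
\tfrac12\,\Omega(G)\ \leq\ v(L)\ \leq\ \crn(G)\ \leq\ 2g^2\,\Omega(G).
\]
In particular, $\crn(G)\leq4g^2\,v(L)$.
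\end{thm}
\noindent\textbf{Proof:} Take $H$ from Lemma \ref{goodsmoothing}. By Proposition \ref{positive}, Theorem \ref{webbound} and Lemma \ref{count},
\[
v(L)\geq\crn(H)\geq\tfrac12\Omega(H)=\tfrac12\Omega(G).
\]
The middle inequality holds by definition, and the last one is Proposition \ref{upper}. \qed

\begin{rem}
Two states can be drawn so that they cross at most once along each edge. Hence $\Omega(G)$ is at most twice the number of classical crossings. The knots of Section \ref{quad} then show that the factor $2g^2$ in the inequality $v(L)\leq2g^2\Omega(G)$ cannot be replaced by one that grows more slowly than linearly in $g$.
\end{rem}

\begin{rem}
The natural analogue of Tait's conjecture is that $v(L)=\crn(G(D))$ for every reduced alternating diagram $D$. Theorem \ref{exact} proves this when the basic polyhedron is irreducible, and Theorem \ref{alternating} proves it for connected diagrams up to the factor $4g^2$. For basic polyhedra with triangles, we have neither a general proof of equality nor a counterexample.
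\end{rem}

\end{document}
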